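# Point-primitive, line-transitive generalised quadrangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a group acting primitively on the points and transitively on the lines of a finite thick generalised quadrangle is almost simple, apart from the affine groups of two known quadrangles. With no hypothesis on lines, we prove the Bamberg–Popiel–Praeger conjecture on point-primitive groups for all orders $(s,t)$ with $s+t\nmid st+1$, and we exclude the compound diagonal type for all orders.

## 1. Introduction

Throughout, $\mathcal Q$ is a finite thick generalised quadrangle of order $(s,t)$, and $G\le\operatorname{Aut}\mathcal Q$. The O'Nan–Scott types of primitive groups are denoted HA (affine), AS (almost simple), HS, HC, SD, CD, PA and TW.

Schneider and Van Maldeghem [SV] reduced the study of primitive flag-transitive hexagons and octagons to almost simple groups. They regarded quadrangles as out of reach. The best results for quadrangles are now as follows.

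* If $G$ is primitive on both points and lines, it is almost simple (Bamberg, Giudici, Morris, Royle and Spiga [BGMRS]). If it is also flag-transitive, $\mathcal Q$ is classical (Burness, Feng and Lu [BFL]).
* Bamberg, Glasby, Popiel and Praeger set out to weaken line-primitivity to line-transitivity. They classified type HA [BGPP], and types HS and HC were excluded in [BPP1]. Types SD, CD, PA and TW remained open.
* Bamberg, Popiel and Praeger [BPP2] conjectured that every point-primitive $G$ is affine or almost simple. They excluded HC, bounded the number of factors in type PA by four, and restricted the simple factors in types HS, SD and CD. Di and Feng [DF] excluded HS and shortened the lists for SD and CD. Infinite families remained in each of SD, CD, PA and TW.

We settle the line-transitive reduction problem.

**Theorem A.** *If $G$ is primitive on points and transitive on lines, then either $G$ is almost simple, or $G$ is affine and $\mathcal Q$ is the quadrangle of order $(3,5)$ or the Lunelli–Sce quadrangle of order $(15,17)$.*

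**Theorem B.** *Suppose only that $G$ is primitive on points and is neither affine nor almost simple. Then $s+t$ divides $st+1$. Moreover, $G$ has type TW, type SD with at least three simple factors, or type PA with exactly two simple factors.*

Thus type CD never occurs, and the conjecture of [BPP2] holds whenever $\gcd(s,t)>1$. We do not prove that conjecture in full: the cases left by Theorem B remain open for groups intransitive on lines.

Sporadic socles cannot be point-primitive [BE]. The only alternating socle of a flag-transitive point-primitive group is $A_6\cong\mathrm{PSL}_2(9)$ [BGMRS, Theorem 1.2]. So Theorem A has the following consequence for the classification problem raised in [BFL, Remark 3].

**Corollary C.** *If $G$ is flag-transitive and point-primitive, then $\mathcal Q$ is one of the two quadrangles in Theorem A, or $G$ is almost simple of Lie type.*

The starting point is the key idea of [SV]: commuting automorphisms from different factors of the socle create short cycles, and the surviving cases are attacked arithmetically. Quadrangles do contain 4-cycles, so we force triangles instead (Lemma 4). The use of fixed substructures follows [BPP2], and Benson's congruence is used as in [BGMRS, DF].

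## 2. Tools

Put
$$S=s+1,\qquad U=s+t,\qquad d=\gcd(s+1,t+1).$$
There are $v=S(st+1)$ points and $b=(t+1)(st+1)$ lines. We write $p\sim q$ for distinct collinear points. The *projection* of $p$ on a line $L$ is the point of $L$ nearest to $p$. For an integer $n$, we write $n_r$ for its $r$-part and $n_{\rm odd}$ for its odd part.

### Quoted results

**(Q1)** [PT, 1.2.3, 1.8.1, 2.2.1] We have $s\le t^2$ and $t\le s^2$, so $S^2<v<S^4$. A set of pairwise non-collinear points has size at most $st+1$. A subquadrangle of order $(s',t')$ satisfies $s't'\le s$ if $s'<s$, and $s't'\le t$ if $t'<t$.

**(Q2)** For a point set $F$, an *$F$-line* is a line containing at least two points of $F$. Call $F$ *closed* if it contains the projection of each of its points on each $F$-line. Fixed point sets of groups are closed.

If every point of a closed set $F$ is on at least two $F$-lines, then $F$ is a grid, a dual grid or a thick subquadrangle (cf. [PT, §§2.3–2.4]). Consequently, if a closed set has a transitive group and contains collinear points, it is either a grid with unequal sides or has an order $(s',t')$ with $s'\ge1$, $t'\ge0$. In the latter case it has $(s'+1)(s't'+1)$ points, and $t'=0$ means that it lies in a line.

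**(Q3)** [BPP2, Lemma 2.2] A non-identity automorphism fixes at most $\max\{S(t+1),s^2\}$ points.

We also use four facts about a non-abelian finite simple group $T$.

**(G1)** [W] If its Sylow 2-subgroups are abelian, then $T$ is $\mathrm{PSL}_2(2^f)$, $\mathrm{PSL}_2(q)$ with $q\equiv\pm3\pmod 8$, ${}^2G_2(q)$ or $J_1$. In these groups each Sylow subgroup is abelian or meets its other conjugates trivially. Outside the first family, $|T|_2\in\{4,8\}$.

**(G2)** Suppose $T$ is the socle of an almost simple primitive group and $|T_\alpha|$ is odd. Then $T_\alpha$ contains a non-trivial Sylow subgroup of $T$. Indeed, by [LS, Theorem 2], $T_\alpha$ is a Borel subgroup of $\mathrm{PSL}_2(q)$, a Singer normaliser in a linear or unitary group of odd prime dimension, or the normaliser of a Sylow subgroup of prime order in an alternating or sporadic group.

**(G3)** [K] $|\operatorname{Out}T|<\log_2|T|$.

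**(G4)** [MZ] Some two Sylow 2-subgroups of $T$ intersect trivially.

### Benson's character

Let $X$ be the point–line incidence matrix, and let $J$ denote an all-one matrix. The matrix $B=XX^{\mathsf T}$ has eigenvalue $S(t+1)$ on the constants, and eigenvalues $U$ and $0$ on their orthogonal complement. The projections onto the $U$-eigenspaces of $B$ and $X^{\mathsf T}X$ are
$$E=\frac1U\Big(B-\frac{t+1}{st+1}J\Big),\qquad E'=\frac1U\Big(X^{\mathsf T}X-\frac{s+1}{st+1}J\Big).$$
These eigenspaces afford the same character $\chi$. If an automorphism $g$ fixes $f(g)$ points and moves $c(g)$ points to collinear points, then
$$\chi(g)=\frac{(t+1)f(g)+c(g)-S(t+1)}{U}\in\mathbb Z\tag{1}$$
(see [PT, 1.9.1]).

Call $g$ *anisotropic* if $f(g)=c(g)=0$. If such a $g$ exists, then $U$ divides $S(t+1)-U=st+1$.

Whenever $U\mid st+1$, put $w=(st+1)/U>1$. Then
$$v=SUw,\quad U(w+1)=S(t+1),\quad U(s-w)=s^2-1,\quad (s-w)(t-w)=w^2-1.\tag{2}$$
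The last two identities give $\max(s,t)\le w^2+w-1$ and
$$w<\min(s,t)<2w,\qquad U\le w(w+2),\qquad v<(w+1)^5.\tag{3}$$
Also, for a prime $r$,
$$S_r^2\le v_r\ \Longrightarrow\ S_r\mid U.\tag{4}$$
This follows from the second identity in (2) if $r\mid w$, and from the first otherwise.

**Lemma 1.** *Suppose $U\mid st+1$. Partition the points into $q$ classes $O$ of equal size, and put $\Delta(L)=\sum_O(|L\cap O|-S/q)^2$. The average of $\Delta(L)$ over all lines is at most $S^2(1-1/q)/(w+1)$.*

*Proof.* The vector $x=\mathbf 1_O-\mathbf 1/q$ is orthogonal to the constants. Hence
$$\sum_L(|L\cap O|-S/q)^2=x^{\mathsf T}Bx\le U\frac vq\Big(1-\frac1q\Big).$$
Sum over $O$ and use $Uv/b=S^2/(w+1)$. ∎

**Lemma 2.** *Suppose $G$ is line-transitive and $Y$ is a point-transitive subnormal subgroup. For any line $L$, we have $|L^Y|=b/m$ for a divisor $m$ of $t+1$. Every $Y_L$-orbit on $L$ has length divisible by $S/d$.*

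*Proof.* Subnormality gives $|L^Y|=b/m$ for an integer $m$. Each point is on $(t+1)/m$ lines of $L^Y$. Counting the orbit of a flag $(p,L)$ in two ways gives $(t+1)|p^{Y_L}|=mS|L^{Y_p}|$. ∎

**Lemma 3.** *Let $T\le\operatorname{Aut}\mathcal Q$ be semiregular on points or on lines. Suppose that every prime dividing $S$ divides $|T|$, and that $\chi$ has no zero on $T$.*

*(a) Every prime dividing $S$ divides $t-1$. In particular, $d$ is a power of 2.*

*(b) If $4\mid d$, the Sylow 2-subgroups of $T$ are elementary abelian.*

*Proof.* We treat points. For lines, replace $E$ by $E'$.

(a) Suppose $r\mid S$ and $r\nmid t-1$. Then $r\nmid U(st+1)$, so $E$ has entries in the ring $\mathbb Z_r$ of $r$-adic integers. Take $g\in T$ of order $r$. The permutation module is free over the local ring $\mathbb Z_r\langle g\rangle$, so its direct summand $\operatorname{im}E$ is free. Thus $\chi(g)=0$, a contradiction.

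(b) Here $U\equiv st+1\equiv2\pmod4$, so $2E$ has entries in $\mathbb Z_2$. Suppose $g\in T$ has order 4, and put $\mathcal O=\mathbb Z_2\langle g\rangle$. The permutation module $\Phi$ is free over $\mathcal O$, and
$$2\Phi\subseteq\Psi:=2E\Phi\oplus2(1-E)\Phi\subseteq\Phi.$$
By Jordan normal form, $\Phi/\Psi$ is a direct sum of modules $\mathcal O/I_j$, where $I_j=(2,(g-1)^j)$ and $1\le j\le4$. Note that $I_4=2\mathcal O\cong\mathcal O$. By Schanuel's lemma and the Krull–Schmidt theorem, $2E\Phi$ is a direct sum of direct summands of ideals $I_j$.

Such a summand is $\varepsilon I_j$ for an idempotent $\varepsilon\in\mathbb Q_2\langle g\rangle$. Since $2\in I_j$, we have $2\varepsilon\in\mathcal O$. This forces $\varepsilon\in\{0,1,(1\pm g^2)/2\}$, and in each case $g$ has trace zero on $\varepsilon I_j$. So $\chi(g)=0$, a contradiction. ∎

## 3. Product actions

Suppose $G$ is point-primitive of type PA, CD or HC. Line-transitivity is not assumed until Proposition 7.

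The point set is $\Omega^\ell$ with $\ell\ge2$, and $G\le H\wr S_\ell$ permutes the coordinates transitively. Here $H$ is the primitive group induced on a coordinate. It has type AS, SD or HS respectively, and $\operatorname{soc}G=(\operatorname{soc}H)^\ell$.

Put $n=|\Omega|\ge5$. Since $\operatorname{soc}H$ is not regular, primitivity shows that $(\operatorname{soc}H)_\alpha$ fixes only $\alpha$. Since $\operatorname{soc}H$ is not a Frobenius group, one of its non-identity elements fixes at least two points of $\Omega$.

Let $M_i$ consist of all elements of $G$ that act only on coordinate $i$. These groups are conjugate in $G$, and each contains a copy of $\operatorname{soc}H$. Put
$$M=M_1,\qquad K=M_2\times\dots\times M_\ell,\qquad N=M\times K\trianglelefteq G,\qquad\eta=|M_\alpha|.$$
Write the point set as $\Omega\times\Omega'$. The *columns* $\{\alpha\}\times\Omega'$ and the *rows* $\Omega\times\{\zeta\}$ are the fixed sets of $M_\alpha$ and $K_\zeta$. So they are closed and have transitive groups. A column $W$ satisfies $|W|\ge\sqrt v>S$.

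**Lemma 4.** *Collinear points differ in every coordinate.*

*Proof.* Otherwise every column contains collinear points. Choose $1\ne h\in M$ whose fixed set $\Gamma\subset\Omega$ has size at least two. The set $F=\Gamma\times\Omega'$ is closed.

*Step 1: a line $L$ containing two points of a column or row is a product $\lambda\times\lambda'$.*

The two cases are symmetric. Suppose $\lambda'=\{\xi:(\alpha,\xi)\in L\}$ has size at least two, so that $M_\alpha$ fixes $L$. Let $(\beta,\zeta)\in L$ with $\beta\ne\alpha$. Its $M_\alpha$-orbit gives two points of $L$ in one row, so $K_\zeta$ fixes $L$.

The only point fixed by $M_\alpha\times K_\zeta$ is $(\alpha,\zeta)$. This point is therefore its own projection on $L$, so $\zeta\in\lambda'$.

For $\xi\in\lambda'\setminus\{\zeta\}$, translating collinear pairs by $M$ and by $K$ gives $(\beta,\xi)\sim(\beta,\zeta)$ and $(\beta,\xi)\sim(\alpha,\xi)$. There are no triangles, so $(\beta,\xi)\in L$. This proves Step 1.

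Call such a line *mixed* if $|\lambda|,|\lambda'|\ge2$.

*Step 2: there are no mixed lines.*

Suppose there is one. A row $R$ admits the primitive group $H$, so it is not a grid with unequal sides. It therefore has an order $(a-1,t')$ with $2\le a<S$. All $R$-lines are then mixed, with $|\lambda|=a$ and $|\lambda'|=S/a$. Each point is on $t'+1$ mixed lines.

If a column $W$ contained a whole line, it would be an $S\times(S/a)$ grid. Then $t'=0$, $n=a$ and $v=S^2$, which is false. So $W$ has order $(s',t')$ with $s'+1=S/a$. Now $t'=0$ contradicts $|W|>S$, and $t'=1$ gives $v=S^2$. Thus $t'\ge2$. Also $a-1\le t'^2$, and $s'\ge a-1$ because $|W|\ge n$.

Every point of $F$ is on at least three $F$-lines. By (Q2), all $F$-lines meet $F$ in the same number of points. This number is $j(s'+1)$, where $j=|\lambda\cap\Gamma|$ for any mixed line meeting $F$.

Take two points of $R\cap F$. Either they are collinear, or the projection of one on a mixed line through the other is a third point of $R\cap F$. In both cases $j\ge2$. Since $R$ is connected and $\Gamma\neq\Omega$, we have $j<a$. So $F$ is a thick subquadrangle of order $(s_1,t_1)$ with $s_1<s$.

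Counting the points of $R\cap F$ on the mixed lines that meet a given one gives $|\Gamma|\ge j(1+(j-1)t')\ge j(t'+1)$. By (Q1),
$$a(s'+1)=S\ge s_1t_1+1=\frac{|\Gamma||W|}{j(s'+1)}\ge(t'+1)(s't'+1).$$
The ratio $(s't'+1)/(s'+1)$ increases with $s'$, and $s'\ge a-1$. Hence
$$a^2\ge(t'+1)((a-1)t'+1)\ge(a-1)^2+2(a-1)+3>a^2,$$
a contradiction.

*Step 3.* Each column is now a subquadrangle of order $(s,t')$ with $t'\ge1$. As $F$ contains two columns, it is thick, of order $(s,t_1)$ with $t'<t_1<t$. By (Q1), $t\ge st_1\ge s^2t'$, so $t=s^2$ and $t'=1$.

Thus $n=v/|W|=s^2-s+1$ divides $|W|=S^2$. But $\gcd(s^2-s+1,S)$ divides 3, and $9\nmid s^2-s+1$. So $n\le3$, a contradiction. ∎

**Lemma 5.**

*(a) The groups $M_i$ and $K$ are semiregular on lines.*

*(b) A non-identity element of $M$ fixes at most $n/S$ points of $\Omega$. Hence $n\ge2S$ and $\ell\le3$.*

*(c) $U\mid st+1$, and $\chi$ has no zero on $M$.*

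*(d) $\eta$ divides both $n$ and $s-1$.*

*(e) $N$ is semiregular on flags, and $\eta^\ell$ divides both $t+1$ and $s^2-1$.*

*Proof.* (a) By Lemma 4, an element $g$ of $M_i$ or $K$ has $c(g)=0$. So it fixes pointwise every line that it fixes.

If $1\ne g\in M$ fixes a line, it fixes at least $S|W|>S^2$ points. Then (Q3) gives $|W|\le t+1$, so $v\le(t+1)^2$. This contradicts $v>s^2t+st+1\ge(t+1)^2$. So each $M_i$ is semiregular on lines.

If an element of $N$ fixes two collinear points, so does each of its components, and the element is therefore trivial. This also proves the claim for $K$.

(b) The fixed points of such an element are pairwise non-collinear. Apply (Q1).

(c) An element of $M$ without fixed points on $\Omega$ is anisotropic. For every $g\in M$, we have $\chi(g)=(t+1)(f(g)-S)/U$. This is non-zero, as $n\mid f(g)$ and $n>S$.

(d) For a point $z$ outside a column $W$, let $a(z)$ be the number of points of $W$ collinear with $z$. The group $K_z$ permutes these points semiregularly, so $\eta^{\ell-1}\mid a(z)$.

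A line $L$ meets exactly $S<n$ columns. If $W$ misses $L$, projecting $W$ on $L$ gives $n^{\ell-1}=\sum_{z\in L}a(z)$. Hence $\eta\mid n$. If $W$ meets $L$ in $z_0$, the same count gives $n^{\ell-1}-1+s=\sum_{z\in L\setminus\{z_0\}}a(z)$. Hence $\eta\mid s-1$.

(e) The stabiliser in $N$ of a flag $(p,L)$ is semiregular on $L\setminus\{p\}$. Its order divides the coprime numbers $s$ and $\eta^\ell$, so it is trivial. Thus $\eta^\ell\mid t+1$. Finally, $\eta^\ell$ divides $n^\ell=v$, and $v\equiv1-s^2\pmod{t+1}$. ∎

**Proposition 6.** *$G$ has type PA and $\ell=2$. Moreover, $s\equiv1$ and $t\equiv3\pmod4$, $S\mid U$, and $\eta$ has an odd prime divisor.*

*Proof.* Let $T$ be a simple factor of the socle. In types CD and HC, $v$ is a power of $|T|$, and $|T|$ divides $\eta$, hence $s-1$. So every prime divisor of $s+1$ divides $s-1$, and $4\mid s-1$. This forces $s=1$, which is false.

Thus $\operatorname{soc}H=T$. Since $|T_\alpha|$ divides $n=|T:T_\alpha|$, the group $T_\alpha$ contains no non-trivial Sylow subgroup of $T$. By (G2), it has even order. It is self-normalising in $T$, so it is not a 2-group. By Lemma 5, $s$ is odd and $4\mid t+1$. Lemma 3 applies to the copy of $T$ in $M$.

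Suppose $4\mid S$. Then $T$ is listed in (G1), and $|T_\alpha|\equiv2\pmod4$ because $\eta\mid s-1$. So $T_\alpha$ is soluble and has a non-trivial characteristic $r$-subgroup $Y$ with $r$ odd. By maximality, $N_H(Y)=H_\alpha$.

Let $P\ge Y$ be a Sylow $r$-subgroup of $T$. If $P$ is abelian, then $P\le H_\alpha$. If $P$ meets its other conjugates trivially, then $H_\alpha\le N_H(P)$, and maximality again gives $P\le H_\alpha$. Both are impossible, so $s\equiv1\pmod4$.

Since $K$ is semiregular on lines, $n^{\ell-1}$ divides $b=n^\ell(t+1)/S$. As $d$ is a power of 2, this gives $S_{\rm odd}\mid n$. By (4), and since $U$ is even, $S\mid U$.

Suppose $\ell=3$. An involution of $T_\alpha$ fixes $j>0$ points of $\Omega$, and $j$ is even because $n$ is. Let $g$ act as this involution on all three coordinates, so that $f(g)=j^3$.

If $g$ fixed a line, it would fix a flag by projection, contrary to Lemma 5(e). As $g$ is an involution, it follows that $c(g)=0$. By (1), $U\mid(t+1)j^3$, so $S/2$ divides $j^3$. As $8\mid j^3$, Lemma 5(b) gives
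$$4S\le j^3\le v/S^3<S,$$
a contradiction. ∎

**Proposition 7.** *$G$ is not transitive on lines.*

*Proof.* Suppose it is. Put $u=U/S$, an even integer. By (2), $\gamma=(s-1)/u$ is an integer, and
$$w=\gamma(u-1)+1\ge u,\qquad t+1=u(w+1),\qquad n^2=S^2uw.$$
Thus $uw$ is a square. The odd number $S/2$ is coprime to $\eta$. So Lemma 5(e) shows that $\eta^2$ divides $2(s-1)$ and $t+1$, hence $2U$, and therefore $\eta^2\mid4u$.

Put $x=|\operatorname{Out}T|$. The projection of $G\cap H^2$ on the second coordinate has kernel $M_1$, so $|G:N|$ divides $2x$. Hence the number $m$ of $N$-orbits on lines divides $2x$.

We have $d=2$. By Lemmas 2 and 5(e), $|N_L|\in\{S,S/2\}$ for every line $L$. Therefore $t+1=m\eta^2S/|N_L|$ divides $16xu$, that is,
$$w+1\mid16x.$$
By (G3) and (3),
$$2^x<|T|\le\eta n\le2U\sqrt w<2(16x)^{5/2}.$$
So $x\le22$ and $w\le351$. Let $r$ be an odd prime divisor of $\eta$. Then $r^2\mid u$.

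If $w$ is even, then $w+1\le22$. Also $4\mid u$, because $4\mid t+1$. This gives $36\le u\le w<22$, a contradiction.

So $w$ is odd. Then $\gamma$ is even, and $4\mid u$ because $uw$ is an even square. If $\gamma=2$, then $w=2u-1$ is coprime to $u$ and so is a square, yet $w\equiv3\pmod4$.

Hence $\gamma\ge4$ and $u\le88$. As $4r^2\mid u$, the remaining possibilities are
$$u=36,\ w\in\{141,211,281,351\},\qquad\text{or}\qquad u=72,\ w=285.$$
In none of these is $uw$ a square. ∎

## 4. Types SD and TW: common facts

Type HS is impossible by [DF, Theorem 4.1]. This also excludes type SD with two factors, since the socle is then itself primitive of type HS.

In the remaining cases, $N=\operatorname{soc}G=T_1\times\dots\times T_k\cong T^k$. Let $\pi_i$ be the coordinate projections, and fix a point $p$. We use the following standard descriptions ([LPS], [DM, Theorem 4.7B]).

* **SD:** $k\ge3$, $N_p$ is the diagonal subgroup, and $N'=T_1\times\dots\times T_{k-1}$ is regular on points. Put $\kappa=k-1$.
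* **TW:** $k\ge6$, $N$ is regular on points, $G_p$ embeds in $S_k$, and $|T|$ divides $k!$. Put $\kappa=k$.

In both cases $v=|T|^\kappa$, each $T_i$ is semiregular on points, and the normaliser of $T_i$ in $G_p$ induces all inner automorphisms of $T_i$. Put $e=|T|_2\ge4$.

**Lemma 8.** *We have $U\mid st+1$. Both $s$ and $t$ are odd, every prime dividing $S$ divides $t-1$, and $d$ is a power of 2. If $4\mid d$, then*
$$U_2=2,\qquad S_2=e^\kappa/2,\qquad e\in\{4,8\},$$
*and $T$ is $\mathrm{PSL}_2(q)$ with $q$ odd, ${}^2G_2(q)$ or $J_1$.*

*Proof.* The set $\{g\in T_i:p^g\sim p\}$ is invariant under conjugation by $T_i$, hence by $N$. Since $N$ is transitive, $c(g)\in\{0,v\}$ for every $g\in T_i$.

Suppose no $T_i$ contains an anisotropic element. Then each $T_i$-orbit lies in a line, which $T_i$ fixes. The $k$ such lines through $p$ are not all equal, since $N$ fixes no line. Say those for $T_1$ and $T_2$ differ. They then differ at every point, so $g_1g_2$ is anisotropic whenever $1\ne g_i\in T_i$. Thus an anisotropic element always exists, and $U\mid st+1$.

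By (1), $\chi$ has no zero on $T_1$, so Lemma 3 applies. Since $v$ is even, $s$ is odd, and hence so is $t$.

If $4\mid d$, then $U_2=(st+1)_2=2$ and $S_2=v_2/2$. By (2), $w+1\ge v_2$. As $S\ge w+2$ and $U\ge2w+2$, we get $v=SUw>v_2^3$. This excludes $\mathrm{PSL}_2(2^f)$ from (G1). ∎

**Theorem B now follows** from [DF], Lemma 5(c), Proposition 6 and Lemma 8.

From now on, $G$ is line-transitive, and $m$ is the number of $N$-orbits on lines.

## 5. Type TW is impossible

By Lemma 2, $N_L$ is semiregular on $L$ with $n_0$ orbits, where $n_0\mid d$ and $t+1=mn_0$. Also $m$ divides $|G:N|$, hence $k!$.

For each $i$, partition the points into the $|T|$ orbits of $\prod_{j\ne i}T_j$. Let $\Delta_i(L)$ be the corresponding sum in Lemma 1. Put $Y=\pi_i(N_L)$ and $\iota=|T:Y|$.

The group $N_L$ permutes the classes in $\iota$ orbits of length $|Y|$. The line $L$ meets each class in the $j$th orbit in $a_jS/(n_0|Y|)$ points, where the $a_j$ are integers with sum $n_0$. If $\iota\nmid n_0$, the $a_j$ are not all equal, so $\sum_j(a_j-n_0/\iota)^2\ge1/2$. Hence
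$$\Delta_i(L)\ge\frac{S^2\iota}{2n_0^2|T|}\qquad\text{whenever }\iota\nmid n_0.\tag{5}$$

**Case 1: $d=2$ and $|T|\nmid S$.** Every $\pi_i(N_L)$ is proper, so $\iota\ge5$. Lemma 1 and (5) give $w+1\le8|T|/5$. By (3), $v<(8|T|/5)^5<|T|^6$, a contradiction.

**Case 2: $d=2$ and $|T|\mid S$.** Now $(t+1)_2=2$. Every odd prime dividing $U$ divides $v$, hence $S$, and so does not divide $t+1$. Thus $U\mid2S$. Since $U>S$, we obtain
$$t=s+2,\qquad S=|T|^{k/3},\qquad w=S/2.$$

If one line has a proper projection $\pi_i(N_L)$, then every line has one. Averaging (5) over $i$ and $L$ gives $w+1\le8k|T|/5$. Then $60^{k/3-1}<16k/5$, which is false for $k\ge6$.

So every $N_L$ is subdirect in $T^k$. By Scott's lemma, it is a product of full diagonal subgroups with disjoint supports. Since $|N_L|\ge S/2>|T|^{(k-1)/3}$, there are at least $k/3$ of them. One therefore has support of size at most three.

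For a 3-set $I$ of coordinates, let $x_I$ count the lines through $p$ whose stabiliser contains such a diagonal subgroup inside $T^I=\prod_{i\in I}T_i$. Each point of the orbit $p^{T^I}$ is on $x_I$ such lines, and each of these contains at least $|T|$ points of the orbit. There are no triangles, so
$$|T|^3\ge|T|\big(1+(x_I-1)(|T|-1)\big).$$
Thus $x_I\le|T|+2$. Consequently $|T|^{k/3}+2=t+1\le\binom k3(|T|+2)$, which is false for $k\ge6$ and $|T|\ge60$.

**Case 3: $4\mid d$.** Put $u=\gcd(U,t+1)_{\rm odd}$. By (2), $U/(2u)$ divides $S_{\rm odd}$. Since $U>S$, we have $2u>S_2=e^k/2$. Hence $u>4^{k-1}$ and $n_0<2u$.

Taking products over the primes dividing $u$, put
$$\omega=\prod r,\qquad\rho=\prod r^{1/(r-1)}.$$
Since $u\mid m$ and $m\mid k!$, Legendre's formula gives $u\le\rho^{k-1}$. So $\rho>4$. As $3^{1/2}5^{1/4}7^{1/6}<4$, at least four primes divide $u$. Therefore
$$\omega/\rho^3\ge3^{-1/2}\,5^{1/4}\,7^{1/2}\,11^{7/10}>12.$$

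The number $\omega$ divides $|T|$ and is coprime to $S$ and to $U/u$. So $\omega^k\mid uw$. Also $\omega$ divides every index $\iota$, because $|N_L|$ divides $S$. Lemma 1 and (5) give
$$w+1\le2n_0^2|T|/\omega<u^2|T|.$$
Thus $\omega^k<u^3|T|<\rho^{3k}|T|$, and so $|T|>12^k$.

However, $|J_1|<12^6$. The other groups in Lemma 8 have odd defining characteristic $r$ and satisfy $|T|<|T|_r^3$. Since $|T|$ divides $k!$, this gives $|T|<3^{3k/2}<12^k$, a contradiction. ∎

## 6. Type SD is impossible

For every line $L$, the orbit–stabiliser theorem gives
$$(t+1)|N_L|=m|T|S.\tag{6}$$

**Lemma 9.** *If an odd prime $r$ divides $S$, then $m\le2$ and $S_r\mid U$.*

*Proof.* Let $R$ be a Sylow $r$-subgroup of $T$, and let $\bar R\le N_p$ be its diagonal copy. Let $\mathcal A$ be the set of lines through $p$ fixed by $\bar R$. Then $|\mathcal A|\equiv t+1\equiv2\pmod r$.

By (6) and $m\mid t+1$, we have $|N_L|_r=|R|S_r$. By Lemma 2, some $N_L$-orbit on $L$ has length with $r$-part exactly $S_r$. The corresponding flag stabiliser contains a conjugate of $\bar R$. So every $N$-orbit on lines meets $\mathcal A$, and $m\le|\mathcal A|$.

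For $L\in\mathcal A$, let $P_L\ge\bar R$ be a Sylow $r$-subgroup of $N_L$. Each of its projections is an $r$-group containing $R$, so $P_L\le R^k$. Put
$$V=Z(R)^{k-1}\times1,\qquad C=C_T(R)^{k-1}\times1.$$
The normaliser of $\bar R$ in $R^k$ is $\bar R\times V$. Since $P_L>\bar R$, it follows that $V_L\ne1$.

The group $C$ is regular on the fixed points of $\bar R$, and $V$ is its central Sylow $r$-subgroup. Let $1\ne z\in V_L$. The lines fixed by $z$ are pairwise disjoint, since $z$ fixes no point, and $C$ permutes them. Hence, for $y\in C$, we have $p^y\in L$ if and only if $y\in C_L$.

We claim that $p^V$ is closed. Its lines through $p$ are exactly those in $\mathcal A$. Take $x\in V$ and $L\in\mathcal A$ with $p^x\notin L$. The projection of $p^x$ on $L$ is fixed by $\bar R$, so it is $p^y$ with $y\in C_L$. Then $x=y'y$, with $y'\in C_{L'}$ for some $L'\in\mathcal A$.

Taking $r$-parts is a homomorphism $C\to V$. Thus $x=y'_ry_r$, where $y_r\in V_L$ and $1\ne y'_r\in V_{L'}$. So $p^x\sim p^{y_r}\in L$, and the projection lies in $p^V$. This proves the claim.

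Suppose $|\mathcal A|>2$. Then $p^V$ is a thick quadrangle of order $(s',t')$, with $t'+1=|\mathcal A|$, on which the abelian group $V$ is regular. Choose non-identity elements $z\in V_L$ and $z'\in V_{L'}$, with $L\ne L'$ in $\mathcal A$. In this quadrangle, $z$ moves every point to a collinear point, while $zz'$ is anisotropic.

By (1), $s'+t'$ divides both $(s'+1)(t'+1)$ and $|V|$. It is therefore a power of $r$. As $r\nmid t'+1$, it divides $s'+1$, which is absurd.

So $\mathcal A=\{L,L'\}$ and $m\le2$. The subgroups $P_L\cap N'$ and $P_{L'}\cap N'$ of $R^{k-1}\times1$ have order $S_r$. Their intersection fixes $p$, so it is trivial. Thus $S_r^2\le v_r$, and (4) applies. ∎

### Case I: $\sigma:=S_{\rm odd}>1$

Put $u=(t+1)_{\rm odd}$, which is coprime to $S$. By (6) and Lemma 9, $u\mid|T|$. So $u^\kappa\mid st+1$. Together with $u\mid t+1$, this gives $u\mid s-1$, and hence $u\mid U$. Also $\sigma\mid U$ by Lemma 9. Now (2) shows that
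$$U_{\rm odd}=\sigma u,\qquad w+1\text{ is a power of }2,\qquad u^{\kappa-1}\mid w.$$

*Suppose $t\equiv1\pmod4$.* Then $w<t<2u$, so $w=u$ and $t=2w-1$. By (2), $s=2w+1$. Then $S=2(w+1)$ is a power of 2, contrary to assumption.

*Suppose $t\equiv3$ and $s\equiv1\pmod4$.* By (6), $(t+1)_2\le4e$. Since $w$ is odd, $U_2=e^\kappa/2$. So $w+1\le16e^{1-\kappa}\le4$. Then $v<4^5<60^2$, a contradiction.

*Suppose $4\mid d$.* Write $t+1=2xu$ and $S=2y\sigma$. By Lemma 8 and (6),
$$e\in\{4,8\},\qquad y=e^\kappa/4,\qquad 2\le x\le2ey.$$
We have $U=2\sigma u$ and $w+1=2xy\le4ey^2$. From $U>S$ and $U=S+(t+1)-2$, we get
$$u>y,\qquad(\sigma-x)(u-y)=xy-1.\tag{7}$$
If $\kappa\ge4$, then $y^3<u^3\le w<4ey^2$, contradicting $y\ge e^4/4$.

So $\kappa\le3$. Then $w=2^j-1$, with $j\le19$ if $\kappa=3$ and $j\le13$ if $\kappa=2$. For $j\le19$, the only square greater than 1 that divides $2^j-1$ is 9, and it does so exactly when $6\mid j$. This excludes $\kappa=3$, where $u^2\mid w$ and $u>16$.

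If $\kappa=2$, then $y\in\{4,16\}$, and $v_{\rm odd}=\sigma^2uw$ is a square. So $w/u\in\{1,9\}$.

* If $w=u$, then $u-y=2xy-1-y>xy-1$, contradicting (7).
* If $w=9u$, then $(u,xy)$ is $(7,32)$ or $(455,2048)$. By (7), either $3\mid31$, or one of $451$ and $439$ divides $2047$. All of these are false.

### Case II: $S$ is a power of 2

Put $u=U_{\rm odd}$. By (2), $u$ divides both $t+1$ and $s-1$. If $4\mid d$, then $U=2u<t+1$, which is absurd. So $d=2$ and $(t+1)_2=2$. Since $2u$ divides $t+1$ and $s-1$, (3) gives $u\le w$.

Put $o=|T|_{\rm odd}$. By Burnside's theorem, $o$ has at least two prime divisors, so $o\ge15$. We have
$$o^\kappa=u\,w_{\rm odd}\le w^2,\tag{8}$$
and thus $w\ge o$. Let $\nu$ be the index of a Sylow 2-subgroup of $T$ in its normaliser. By (G4), there are at least $e+1$ Sylow 2-subgroups, so $o\ge\nu(e+1)$.

Partition the points into the $|T|$ orbits of $T_2\times\dots\times T_{k-1}$. By Lemma 2, each $N'_L$ is a 2-group with at most two orbits on $L$. So $L$ meets at most $2|\pi_1(N'_L)|\le2e$ classes.

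Let $x$ be the largest number of classes met by a line. Lemma 1 and the Cauchy–Schwarz inequality give
$$\frac1x-\frac1{eo}\le\frac{1-1/(eo)}{w+1}.\tag{9}$$
Using $x\le2e$ and $o\ge15$ in (9), we obtain $w<3e<3o$. By (8), $\kappa=2$.

Using $w\ge o$ in (9), we obtain
$$x\ge\frac{e(o+1)}{e+1}>\nu e.$$
Hence $\nu=1$, and for some line $L$ the group $\pi_1(N'_L)$ is a Sylow 2-subgroup of $T$. It is normalised by $\pi_1(N_L)$, which is therefore a 2-group.

Point stabilisers in $N$ embed under $\pi_1$, and the orbits of $N_L$ on $L$ have length $S$ or $S/2$. So $N_L$ is a 2-group, and (6) gives $o\mid t+1$. As $o\mid st+1$, it follows that $o\mid u$.

Now $u$ is odd and $u\le w<3o$, so $u=o$. By (8), $w\in\{o,2o\}$.

* If $w=2o$, then (2) gives $U_2=2S$ and $e^2=v_2=4S^2$. This contradicts $S>w>e$.
* If $w=o$, then $2w$ divides both $s-1$ and $t+1$. By (3) and (2), $t=2w-1$ and $s=2w+1$. Thus $e^2=8(o+1)$. Since $o<3e$, we get $e\le16$, and so $o\in\{1,7,31\}$. This contradicts Burnside's theorem.

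So type SD is impossible. ∎

## 7. Proof of Theorem A

Type HS, and type SD with two factors, are excluded by [DF]. Section 3 excludes HC, CD and PA. Section 5 excludes TW, and Section 6 excludes the rest of SD. So $G$ is almost simple or affine. In the affine case, [BGPP, Corollary 1.5] shows that $\mathcal Q$ is one of the two stated quadrangles. ∎
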